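# A short proof of the localization theorem for sparsely permuted regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ota and Imaizumi bound the probability that a repro-sample candidate set misses the true permutation. We give a short, self-contained proof of their full bound. The main observation is that sliding a repro sample along the true signal leaves the true model's residual unchanged, while each rival can compete only on a short interval of that line. The proof also gives a smaller constant in the $1/L$ bound, independent of the noise level.

## 1. The theorem and previous work

Write $|\cdot|$ for the Euclidean norm. Let $X\in\mathbb R^{n\times p}$ have rank $p$. Let $h(\Pi)$ be the number of rows moved by a permutation matrix $\Pi$, and put $\mathcal P_{n,k}=\{\Pi:h(\Pi)\le k\}$. We observe
$$Y=s+\sigma U,\qquad s=\Pi_0X\beta_0,\qquad \Pi_0\in\mathcal P_{n,k},\quad \sigma>0,\quad U\sim N(0,I_n).$$
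Draw $G_1,\dots,G_L\sim N(0,I_n)$, independently of each other and of $U$. The candidate set is $\mathcal C^{(L)}=\{\hat\Pi_1,\dots,\hat\Pi_L\}$, where
$$\hat\Pi_\ell\in\operatorname*{argmin}_{\Pi\in\mathcal P_{n,k}}\operatorname{dist}\bigl(Y,\ \operatorname{range}(\Pi X)+\mathbb RG_\ell\bigr).$$
Let $N_h$ count the $\Pi\in\mathcal P_{n,k}\setminus\{\Pi_0\}$ with $h(\Pi)=h$. Put $N=\sum_hN_h$, $k_\star=h(\Pi_0)$, $\nu=n-p-1$, and
$$C_{\min}=\min_{\Pi\in\mathcal P_{n,k}\setminus\{\Pi_0\}}\frac{\operatorname{dist}(s,\operatorname{range}(\Pi X))^2}{n\max(k_\star-h(\Pi),1)}.$$

**Theorem 1** (Ota–Imaizumi [1, Theorem 4.1]). *If $k\le1$, then $\mathcal C^{(L)}=\{\Pi_0\}$. Otherwise, suppose $C_{\min}>0$ and $\nu\ge1$. Then for every $L\ge1$,*
$$\mathbb P(\Pi_0\notin\mathcal C^{(L)})\le\min\Bigl\{1,\ \frac{C_{\rm loc}}{L+1},\ \sum_{h=0}^kN_hu_h\Bigr\},$$
*where, with $\kappa=5N(24\sqrt{p+1}+3)$,*
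$$C_{\rm loc}=2e^{1/(2\kappa^2)}N\Bigl\{\kappa\Bigl(\frac{|s|}{\sigma}+\sqrt n\Bigr)\Bigr\}^{\nu}\Bigl(\frac{|s|^2}{nC_{\min}}\Bigr)^{\nu/2},$$
$$u_h=\min\Bigl\{1,\ \Bigl(\frac43\Bigr)^{p/2}\Bigl(1+\frac{nC_{\min}\max(k_\star-h,1)}{4\sigma^2(n-p)}\Bigr)^{-\nu/2}\Bigr\}.$$

This is the main theorem of [1]. That paper's guarantees for its test and its confidence sets follow from it by union bounds.

The repro samples method is due to Xie and Wang [2]. Wang, Xie and Zhang [3] bounded the miscoverage of candidate sets in variable selection by waiting for a draw nearly parallel to $U$. The rate $1/L$ above is from [1], and the proof there is the only one I know. I could not search for later work.

## 2. What is new

Let $V_0,\dots,V_N\subset\mathbb R^n$ be subspaces of dimension $p$, with $N\ge1$ and $\nu=n-p-1\ge1$. Suppose that $s\in V_0$ and that $w_i=\operatorname{dist}(s,V_i)>0$ for $1\le i\le N$. With $Y=s+\sigma U$, define
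$$D_j(g)=\operatorname{dist}(Y,V_j+\mathbb Rg).$$
Say that $g$ *succeeds* if $D_0(g)<D_i(g)$ for all $i\ge1$. Throughout, $G\sim N(0,I_n)$ is independent of $U$.

**Theorem 2.**

**(a)** *The probability that none of $G_1,\dots,G_L$ succeeds is at most $C/(L+1)$, where*
$$C=2\sum_{i=1}^N\Bigl(\frac{32Nn\,|s|}{\sqrt\nu\,w_i}\Bigr)^{\nu}.$$
*This holds for any noise $U\neq0$, independent of the draws, whose direction $U/|U|$ is uniform on the sphere.*

**(b)** *If $U\sim N(0,I_n)$, then for each $i\ge1$,*
$$\mathbb P\bigl(D_i(G)\le D_0(G)\bigr)\le\Bigl(\frac43\Bigr)^{p/2}\Bigl(1+\frac{w_i^2}{4\sigma^2(n-p)}\Bigr)^{-\nu/2}.$$

Part (a) strengthens the bound of [1]: its constant is free of $\sigma$ and is at most $2^{-\nu}C_{\rm loc}$. It also covers spherical errors, for which [1] needs a separate argument and a larger constant. The inequality in (b) is from [1].

The proof is simpler in three ways.

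1. **No perturbation argument.** The proof in [1] projects a draw onto $V_0+\mathbb RY$, imposes three kinds of conditions on the projection, and then controls the change in every residual on returning to the draw. We use an exact invariance and the triangle inequality on a line.
2. **No noncentral distributions.** The lower bound on the success probability in [1] involves $|Y|$. Averaging it takes a Poisson mixture of beta laws, noncentral chi-square moments and gamma-ratio estimates. Our lower bound depends only on $U/|U|$, so these steps disappear.
3. **No principal angles.** For (b), [1] decomposes a pair of projections into $2\times2$ blocks and computes in each block. We use the triangle inequality and a trace.

I retain from [1] the plan of bounding and then averaging the conditional success probability, the area identity (1), the Jensen argument for (3), and the Chernoff parameter in (b). Everything needed is proved below.

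## 3. Elementary facts about angles

For $m>\nu$, let $T_m=\operatorname{dist}(\xi,E)/|\xi|$, where $\xi$ is standard Gaussian in $\mathbb R^m$ and $E$ is a fixed subspace of codimension $\nu$. Its law does not depend on $E$.

Let $R_j$ be the orthogonal projection onto $V_j^\perp$, a space of dimension $\nu+1$. Computing the area of the parallelogram spanned by $R_jx$ and $R_jg$ from either base gives
$$|R_jg|\operatorname{dist}(x,V_j+\mathbb Rg)=|R_jx|\operatorname{dist}(g,V_j+\mathbb Rx).\tag{1}$$
Since $R_jG$ is standard Gaussian in $V_j^\perp$, dividing by $|R_jG|$ shows that for fixed $x$,
$$\operatorname{dist}(x,V_j+\mathbb RG)\overset{d}{=}|R_jx|\,T_{\nu+1}.\tag{2}$$

**Lemma.** *We have*
$$\mathbb E e^{-\lambda T_m^2}\le(1+2\lambda/m)^{-\nu/2}\qquad(\lambda\ge0),\tag{3}$$
$$\mathbb P(T_m\le x)\le\bigl(2x\sqrt{m/\nu}\bigr)^\nu\qquad(x>0),\tag{4}$$
$$\mathbb P(T_{\nu+1}\le x)\ge(x/2)^\nu\qquad(0\le x\le1).\tag{5}$$

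The last two are standard estimates on the sphere; for (4), compare [4].

*Proof.* The variable $T_m$ is independent of $|\xi|$, with $\mathbb E|\xi|^2=m$ and $T_m^2|\xi|^2\sim\chi^2_\nu$. Jensen's inequality gives
$$\mathbb Ee^{-\lambda T_m^2}\le\mathbb Ee^{-\lambda T_m^2|\xi|^2/m}=(1+2\lambda/m)^{-\nu/2}.$$

By (3) and Markov's inequality, $\mathbb P(T_m\le x)\le e^{\lambda x^2}(2\lambda/m)^{-\nu/2}$. Take $\lambda=\nu/(2x^2)$ and use $\sqrt e<2$ to get (4).

Finally, $T_{\nu+1}=\sin\theta$, where $\theta\in[0,\pi/2]$ is the angle between $\xi$ and a line. Its density is proportional to $\sin^{\nu-1}\theta$, and hence is at least $\frac2\pi\sin^{\nu-1}\theta\cos\theta$. So $\mathbb P(T_{\nu+1}\le x)\ge2x^\nu/(\pi\nu)\ge(x/2)^\nu$. ∎

## 4. Proof of Theorem 2(a)

Let $q=\mathbb P(G\text{ succeeds}\mid U)$, and put
$$v=\frac{s}{|s|},\qquad \tau_i=\frac{\operatorname{dist}(U,V_i+\mathbb Rs)}{|U|},\qquad \varepsilon=\min_{i\ge1}\frac{\tau_iw_i}{8N\sqrt n\,|s|}.$$
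Each $V_i+\mathbb Rs$ has codimension $\nu$, so $\tau_i\overset d=T_n$. Since $w_i\le|s|$, we have $0<\varepsilon\le1$ almost surely.

**Step 1: $q\ge\frac12(\varepsilon/2)^\nu$.** Fix $U$ with $\varepsilon>0$, and consider the event
$$A=\{D_0(G)\le\varepsilon\sigma|U|\}.$$
Since $|R_0Y|\le\sigma|U|$, (2) and (5) give $\mathbb P(A)\ge(\varepsilon/2)^\nu$. It suffices to show that, given $A$, the draw fails with probability at most $1/2$.

Define $\|g\|_i=|R_ig|\,D_i(g)$. By (1), this is a constant times the distance from $g$ to $V_i+\mathbb RY$, so it is a seminorm. Its value at $v$ is
$$\|v\|_i=\frac{w_i}{|s|}\,\sigma|U|\tau_i\ \ge\ 8N\sqrt n\,\varepsilon\sigma|U|>0.$$
Suppose that $A$ holds, that $|G|\le2\sqrt n$, and that $G$ fails. Then $D_i(G)\le D_0(G)$ for some $i\ge1$. Hence $\|G\|_i\le2\sqrt n\,\varepsilon\sigma|U|$, and the event
$$B_i=\Bigl\{\|G\|_i\le\frac{\|v\|_i}{4N}\Bigr\}$$
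occurs.

Now $A$ depends on $G$ only through the subspace $V_0+\mathbb RG$. This subspace is unchanged by two operations.

* *Rescaling $G$.* Thus $A$ is independent of $|G|$, and Markov's inequality for $|G|^2$ gives $\mathbb P(|G|>2\sqrt n\mid A)\le1/4$.
* *Sliding $G$ along $v\in V_0$.* Write $G=G'+Zv$ with $G'\perp v$. Then $G'$ determines $A$, and $Z\sim N(0,1)$ is independent of $G'$. Given $G'$, any two values of $Z$ for which $B_i$ holds differ by at most $1/(2N)$, by the triangle inequality for $\|\cdot\|_i$. The density of $Z$ is below $1/2$, so $\mathbb P(B_i\mid A)\le1/(4N)$.

Therefore $\mathbb P(G\text{ fails}\mid A)\le\frac14+N\cdot\frac1{4N}=\frac12$.

**Step 2: average over $U$.** By Step 1, a union bound and (4), for every $t>0$,
$$\mathbb P(q\le t)\le\sum_{i=1}^N\mathbb P\Bigl(\tau_i\le\frac{16N\sqrt n\,|s|}{w_i}(2t)^{1/\nu}\Bigr)\le Ct.$$
The draws are independent given $U$, so they all fail with probability
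$$\mathbb E(1-q)^L=\int_0^1L(1-t)^{L-1}\,\mathbb P(q\le t)\,dt\le\frac C{L+1}.\qquad∎$$

## 5. Proof of Theorem 2(b)

Dividing $Y$ and $s$ by $\sigma$, we may assume $\sigma=1$. Condition on $G$, which almost surely lies outside $V_0\cup V_i$. For $j\in\{0,i\}$, let $Q_j$ be the orthogonal projection onto $(V_j+\mathbb RG)^\perp$. Then $D_0=|Q_0U|$ and $D_i=|Q_i(s+U)|$.

Put
$$f(u)=|u|^2-\tfrac12|Q_0u|^2+\tfrac12|Q_i(s+u)|^2.$$
The quadratic part of $f$ has matrix $M=I+\frac12(Q_i-Q_0)\succeq\frac12I$. Markov's inequality and the Gaussian integral give
$$\mathbb P(D_i\le D_0\mid G)\le\mathbb E\bigl[e^{(D_0^2-D_i^2)/4}\mid G\bigr]=\int\frac{e^{-f(u)/2}}{(2\pi)^{n/2}}\,du=\frac{e^{-\frac12\min f}}{\sqrt{\det M}}.$$

*The minimum.* Since $|Q_0u|\le|u|$ and $|Q_is|\le|u|+|Q_i(s+u)|$,
$$f(u)\ge\tfrac12|u|^2+\tfrac12|Q_i(s+u)|^2\ge\tfrac14|Q_is|^2.$$

*The determinant.* Both spaces $V_j+\mathbb RG$ have dimension $p+1$ and contain $G$. Cancelling this common line, $Q_i-Q_0$ is a difference of two orthogonal projections of rank $p$. It therefore has at most $2p$ nonzero eigenvalues, which lie in $[-1,1]$ and sum to zero. For $x\in[-1,1]$, the weighted AM–GM inequality gives
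$$1+\tfrac x2\ge\bigl(\tfrac32\bigr)^{(1+x)/2}\bigl(\tfrac12\bigr)^{(1-x)/2}=\bigl(\tfrac34\bigr)^{1/2}3^{x/2}.$$
Multiplying over the nonzero eigenvalues yields $\det M\ge(3/4)^p$.

Together, these bounds give
$$\mathbb P(D_i\le D_0\mid G)\le(4/3)^{p/2}e^{-|Q_is|^2/8}.$$
By (2), $|Q_is|\overset d=w_iT_{\nu+1}$. Take expectations and apply (3) with $m=n-p$ and $\lambda=w_i^2/8$. ∎

## 6. Proof of Theorem 1

If $k\le1$, then $\mathcal P_{n,k}$ has one element and there is nothing to prove. Otherwise, list it as $\Pi_0,\dots,\Pi_N$ and take $V_j=\operatorname{range}(\Pi_jX)$. By the definition of $C_{\min}$,
$$w_i^2\ge nC_{\min}\max(k_\star-h(\Pi_i),1)\ge nC_{\min}>0.\tag{6}$$
If $\Pi_0\notin\mathcal C^{(L)}$, then every draw fails, however ties are broken.

In particular $G_1$ fails. By Theorem 2(b), (6) and a union bound, this has probability at most $\sum_hN_hu_h$.

By Theorem 2(a), all draws fail with probability at most $C/(L+1)$. To compare the constants, note that $n/\nu=1+(p+1)/\nu\le2(p+1)$, so
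$$\frac{32Nn}{\sqrt\nu}\le46N\sqrt{n(p+1)}\le\frac{\kappa\sqrt n}2.$$
With (6), this gives
$$C\le2N\Bigl(\frac{\kappa\sqrt n}{2}\Bigr)^\nu\Bigl(\frac{|s|^2}{nC_{\min}}\Bigr)^{\nu/2}\le2^{-\nu}C_{\rm loc}.$$
Both bounds of Theorem 1 follow. ∎
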